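\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\ts}{\tau^{*}}
\newcommand{\X}{\mathcal X}
\newcommand{\Pl}{\mathcal P(\lambda)}
\newcommand{\G}{\mathcal G}
\newcommand{\Hl}{\mathcal H_\ell}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em,itemsep=2pt,topsep=2pt}

\title{Distribution-free covariances are rank statistics:\\
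a classification and the limits of multivariate sign covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Bergsma--Dassios sign covariance of two real variables characterises
independence and is estimated by a $U$-statistic of fixed order whose null law
is the same for all atomless margins.  We determine every covariance
statistic with a margin-free null law.  Let $a$ be any measurable kernel of
order $m$, on any standard Borel space and with values in a Hilbert space, and
let $T_n$ average $\langle a(X_I),a(Y_I)\rangle$ over the $m$-tuples $I$ of a
sample.  If $T_n$ is distribution-free at a single sample size $n\geq m+3$,
then $a$ is constant or
\[
 a(x_1,\ldots,x_m)=\text{a function of the ranks of }
 \phi(x_1),\ldots,\phi(x_m)
\]
for an essentially unique real function $\phi$.  The threshold $m+3$ is sharp.
Consequently, in dimension two or more, no distribution-free covariance with a
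rotation-invariant, coordinatewise-rank or semialgebraic kernel characterises
independence, and only constant kernels are both distribution-free and
invariant under rigid motions.  Under rotation invariance the obstruction
persists when only the limit law is required to be free of the margins.  In
dimension at least $2m-1$, such a statistic has no local power even against
Gaussian correlation.  The main step is a gluing theorem for finite structures
that are locally determined by a linear order.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} Primary 62H20; secondary
62G10, 62H15, 05D10.

\section{Introduction and main results}

A test of independence is easiest to use when its null distribution can be
tabulated once and for all.  For real variables, ranks make this possible.
Vectors, directions and shapes have no preferred order, and many substitutes
have been tried, among them coordinatewise ranks, spatial signs, comparisons
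of distances and averages over projections.  The resulting statistics
generally have null laws that depend on the unknown margins, and so have to be
recalibrated for each data set.  This paper shows that the dependence is
forced, by classifying the covariance statistics that avoid it.

The model to be extended is the sign covariance of \citet{BD14},
\[
 \ts(X,Y)=\E\{a^*(X_1,\ldots,X_4)\,a^*(Y_1,\ldots,Y_4)\},
\]
where $(X_i,Y_i)$ are independent copies of a real pair and
\[
 a^*(z)=\sgn\{|z_1-z_2|+|z_3-z_4|-|z_1-z_3|-|z_2-z_4|\}.
\]
\citet{BD26} and, by another method, \citet{GH} recently proved that $\ts$
vanishes only under independence, whatever the bivariate law.  Thus $\ts$ has
three properties at once: it is consistent, its kernel has a fixed order, and
its sample version is distribution-free for atomless margins.

For random vectors there are two established routes, and each gives up one of
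the three.  The first keeps a kernel of fixed order.  It includes distance
covariance \citep{SRB}, the symmetric rank covariances of \citet{WDM}, and the
projection averages of \citet{ZXLZ} and \citet{KBW}; \citet{BD26} show that
the projection-averaged $\ts$ characterises independence for all laws.
\citet[Sec.~2]{SHDH} review these measures and observe that none of their
examples is distribution-free.  The second route restores
distribution-freeness through optimal transport ranks \citep{DS,SDH,SHDH},
each of which depends on the entire sample.  The question left between the two
is whether a better choice of kernel could achieve all three properties.

We show that it can do so in one way only.  A distribution-free covariance is
an ordinary rank statistic of fixed scalar summaries $\phi(X)$ and $\phi(Y)$.
No order, invariance, smoothness or integrability is assumed; the order is
recovered from the null law.  Such a statistic can be consistent only if
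$\phi$ encodes the whole observation in one real number, and we show that
this is incompatible with each of the usual requirements on a multivariate
kernel.

The classical structure theorems for distribution-free statistics
\citep{BR,Bell,BellDoksum} use completeness to pass from a margin-free law to
a permutation distribution, and we begin in the same way.  They reach ranks
only under an additional hypothesis, strong distribution-freeness, which
amounts to invariance for an order given in advance.  Our combinatorial step
belongs to the theory of monomorphic relations.  Fra\"iss\'e proved that an
infinite relation whose finite restrictions of equal size are isomorphic is
determined by a linear order \citep[see][]{Fraisse}.  \citet{Frasnay65,Frasnay90}
showed that, for arity $m\geq3$, it is enough to inspect restrictions of size
$2m-2$, and that no smaller size will do.  Related classifications are due to
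\citet{Cameron} for permutation groups and to \citet{AFKP} for invariant
measures.  We give a self-contained argument showing that size $m+3$ suffices
once a vanishing proportion of exceptions is allowed.

\subsection{Covariance statistics and pattern kernels}

Let $\lambda$ be a probability measure on a standard Borel space $\X$, and let
$\Pl$ be the set of laws absolutely continuous with respect to $\lambda$.  For
$\X=\R^p$ we take $\lambda$ equivalent to Lebesgue measure.  A \emph{kernel of
order $m\geq2$} is a Borel map $a$ from $\X^m$ to a separable real Hilbert
space.  Write $[n]=\{1,\ldots,n\}$ and $(n)_m=n!/(n-m)!$.  For
$x,y\in\X^n$, define
\begin{equation}\label{eq:T}
 \boxed{\qquad
 T_n(x,y)=\frac1{(n)_m}\sum_I\langle a(x_I),a(y_I)\rangle,
 \qquad}
\end{equation}
where $I$ runs over the ordered $m$-tuples of distinct indices in $[n]$.  We
say that $T_n$ is \emph{distribution-free} if its law for $n$ independent
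observations from $P\otimes Q$ is the same for all $P,Q\in\Pl$.

Formula \eqref{eq:T} is the order-$m$ form of the generalised correlation of
\citet{Daniels}.  It covers Kendall's tau, Hoeffding's $D$, $\ts$, distance
covariance, the projection-averaged $D$ and $\ts$, and every symmetric rank
covariance with the same indicator on both sides.  Direct sums of kernels give
all positive combinations of these, and also the associated $V$-statistics.
The kernel may depend on $n$, and $m=n$ admits the covariances of optimal
transport ranks.

A \emph{pattern kernel} is a function $\alpha$ of $m$ distinct reals that
depends only on their relative order.  It can be evaluated on distinct
elements of any linearly ordered set.

\medskip
\noindent\emph{Scope.}
The two sides of \eqref{eq:T} use the same kernel.  For a measure defined in
all pairs of dimensions, our exact results therefore apply at equal
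dimensions.  Statistics that pair different kernels, such as Spearman's rho
and the Blum--Kiefer--Rosenblatt $R$, are not of this form, and
Subsection~\ref{subsec:two} shows that the exact classification can fail for
such pairs.  Theorem~\ref{thm:limit} and Proposition~\ref{prop:rankmap} treat
statistics of that kind.

\subsection{Main results}

\begin{theorem}[Classification]\label{thm:main}
Let $n\geq m+3$, and let $a$ be a kernel of order $m$ that is not
$\lambda^{\otimes m}$-almost everywhere constant.
\begin{enumerate}
\item $T_n$ is distribution-free if and only if there are a pattern kernel
$\alpha$ and a Borel map $\phi:\X\to[0,1]$, uniformly distributed under
$\lambda$, such that
\begin{equation}\label{eq:rep}
 \boxed{\qquad
 a(x_1,\ldots,x_m)=\alpha\{\phi(x_1),\ldots,\phi(x_m)\}
 \quad\text{almost everywhere.}\qquad}
\end{equation}
In that case $T_k$ is distribution-free for every $k\geq m$.
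\item Any two such maps satisfy $\phi'=\pm\phi+t\pmod1$ almost everywhere, for
a constant $t$.
\item The threshold is sharp: for $m=6,10,14,\ldots$, statement \textup{(i)}
fails at $n=m+2$.
\end{enumerate}
\end{theorem}

\noindent\emph{Statistical consequence.}
Compute any covariance statistic, for instance one based on optimal transport
ranks, on every subsample that omits three observations, and average the
results.  By Theorem~\ref{thm:main}, the average is distribution-free only if
the scores were functions of univariate ranks to begin with.  The dependence of
multivariate ranks on almost the whole sample is therefore unavoidable.

Call a kernel on $\R^p$ \emph{semialgebraic} if its values lie in a
finite-dimensional space and its graph is semialgebraic.  This includes every
kernel obtained from the coordinates by finitely many arithmetic operations,
roots and comparisons.  Invariance of a kernel refers to applying one
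transformation to all its arguments.

\begin{theorem}[Random vectors]\label{thm:vectors}
Let $\X=\R^p$ with $p\geq2$.  Suppose that $a$ is not almost everywhere
constant and that $T_n$ is distribution-free for some $n\geq m+3$.
\begin{enumerate}
\item If $a$ is semialgebraic or rotation invariant, there is an absolutely
continuous law of $(X,Y)$, with $X$ and $Y$ dependent, under which every $T_k$
has exactly its null distribution.
\item If $a$ is rotation invariant and $p\geq3$, it depends almost everywhere
only on the norms of its arguments.
\item If $a$ is a function of coordinatewise ranks, it depends almost
everywhere on one coordinate only.
\item The kernel $a$ is not invariant under all rotations and translations.
\end{enumerate}
\end{theorem}

Some hypothesis is needed in part~(i).  If $\phi:\R^p\to\R$ is a Borel
injection, such as an interleaving of digits, then $\ts\{\phi(X),\phi(Y)\}$ has
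a distribution-free sample version, and it characterises independence by
\citet[Thm.~1]{BD26}.  Theorem~\ref{thm:main} shows that such encodings are
the only way to combine the two properties.

One may ask instead that only the limit law be free of the margins.  Let $U_n$
be a $U$-statistic with a bounded kernel $h$ of order $m$ on $\R^p\times\R^q$.
Call it \emph{pivotal} over a class of laws $P$ if $nU_n$ has one and the same
limit law under $P\otimes Q$, for all $P$ in the class and all absolutely
continuous $Q$.  Call it \emph{blind} to a score $s$ at $P\otimes Q$ if $nU_n$
keeps its null limit under the $n^{-1/2}$-alternatives in every family that is
differentiable in quadratic mean with score $s$.  For spherically symmetric
$P$, let $\Hl\subset L^2(P)$ be spanned by the functions $r(|x|)S(x/|x|)$, with
$S$ a spherical harmonic of degree $\ell$.

A real kernel has the \emph{symmetries of $a^*$} if it changes sign under each
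of the transpositions $(1\,4)$ and $(2\,3)$ of its arguments and is unchanged
by $(1\,2)(3\,4)$.  The kernels of the projection-averaged $D$, $R$ and $\ts$
in \citet[Sec.~2]{SHDH}, after antisymmetrisation, are examples.

\begin{theorem}[Limit laws]\label{thm:limit}
Let $p\geq2$.
\begin{enumerate}
\item Let $p\geq3$, and let $U_n$ average $a(X_I)b(Y_I)$, where $a$ and $b$ are
bounded real kernels and $a$ is rotation invariant.  Assume that $b=a$, or that
both have the symmetries of $a^*$.  If $U_n$ is pivotal over the absolutely
continuous laws, then at every spherically symmetric $P$ in that class it is
blind to all scores in $\Hl\otimes L^2(Q)$ with
\[
 \boxed{\qquad \ell\geq m-1,\qquad\text{or}\qquad
 \ell\geq1\ \text{ and }\ p\geq2m-1.\qquad}
\]
\item Let $h$ be any bounded kernel that is invariant under orthogonal maps of
its $x$-arguments.  If $U_n$ is pivotal over the atomless laws, then $nU_n\to0$
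in probability.
\item Let $h$ be any bounded kernel that is invariant under exchange of the
first two coordinates of its $x$-arguments.  Suppose that $U_n$ is pivotal over
the laws with atomless coordinates.  At every absolutely continuous $P$
invariant under the exchange, $U_n$ is blind to all scores that change sign
under it.
\end{enumerate}
\end{theorem}

For standard Gaussian margins, a cross-covariance matrix $n^{-1/2}C$ has score
$x^{\mathsf T}Cy$, which lies in $\mathcal H_1\otimes L^2(Q)$.  Hence a pivotal
rotation-invariant statistic of the type in part~(i), of order four like
$\ts$, has no local power against Gaussian correlation once $p\geq7$.

\subsection{Reduction to finite structures}

We use the classical completeness of order statistics in the following form.

\begin{lemma}[completeness]\label{lem:complete}
Let $F$ be bounded and Borel on $\X^k\times\X^l$, and symmetric within each of
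its two groups of arguments.  If $\int F\,dP^{\otimes k}dQ^{\otimes l}=c$ for
all $P,Q\in\Pl$, then $F=c$ almost everywhere.
\end{lemma}

\begin{proof}
Take $P$ and $Q$ proportional to $\sum_is_i\1_{B_i}\lambda$ and
$\sum_jt_j\1_{C_j}\lambda$, with $s_i,t_j>0$.  The hypothesis becomes a
polynomial identity in $(s,t)$.  Its coefficient of
$s_1\cdots s_kt_1\cdots t_l$ says that $F-c$ integrates to zero over
$B_1\times\cdots\times B_k\times C_1\times\cdots\times C_l$.
\end{proof}

Let $c$ be a function on the ordered $m$-tuples of distinct elements of a set
$E$.  A linear order on $S\subseteq E$ is \emph{homogeneous, with pattern
$\alpha$}, if $c$ coincides on $S$ with the pattern kernel $\alpha$ evaluated
in that order.  A sample $(x_i)$ defines such a function on its indices by
$c(I)=a(x_I)$.

\begin{proposition}[local orders]\label{prop:local}
If $T_n$ is distribution-free, there is a pattern kernel $\alpha$ such that
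almost every $x\in\X^n$ has a homogeneous order with pattern $\alpha$.
\end{proposition}

\begin{proof}
Let $\nu$ be the null law.  Apply Lemma~\ref{lem:complete} to
$n!^{-1}\sum_\pi\1\{T_n(x,y_\pi)\leq t\}$ for rational $t$, the sum being over
all permutations of $[n]$.  For almost every $(x,y)$, the permutation
distribution of $T_n$ equals $\nu$.  In particular $\nu$ has finite support.
Put
\[
 A(x)=(n)_m^{-1/2}\bigl(a(x_I)\bigr)_I,\qquad
 \Phi_r(x)=\frac1{n!}\sum_\pi A(x_\pi)^{\otimes r},\qquad r\geq1.
\]
Since $T_n(x,y)=\langle A(x),A(y)\rangle$, almost everywhere
\[
 \langle\Phi_r(x),\Phi_r(y)\rangle
 =\frac1{n!}\sum_\pi T_n(x,y_\pi)^r=\int t^r\,\nu(dt).
\]
By continuity, $\langle u,v\rangle$ has this same value for all $u,v$ in the
support of the law of $\Phi_r$, including $u=v$.  Hence $\|u-v\|^2=0$, and
$\Phi_r$ is almost everywhere constant.  The $\Phi_r(x)$ are the moment tensors
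of a finitely supported measure, and polynomials interpolate every function on
a finite set.  Therefore the set $\{A(x_\pi)\}_\pi$ is almost everywhere equal
to a fixed finite set $\mathcal O$.

Choose an infinite sequence $(x_i)$ all of whose $n$-term subsequences have
this property; almost every iid sequence will do.  On it, $a$ takes finitely
many values.  Ramsey's theorem gives $n$ indices whose natural order is
homogeneous, with pattern $\alpha$ say.  Thus $\mathcal O$ contains the array
of $\alpha$, and almost every sample can be relabelled to produce that array.
\end{proof}

\noindent\emph{Proof strategy.}
The orders in Proposition~\ref{prop:local} vary with the sample and need not
be unique.  Section~\ref{sec:finite} glues them into a single order on a large
finite set.  Section~\ref{sec:passage} passes to the limit and completes
Theorem~\ref{thm:main}, and Section~\ref{sec:vectors} deduces
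Theorem~\ref{thm:vectors}.  Section~\ref{sec:limit}, which is independent of
the gluing, compares a pivotal statistic with a rank statistic on the line and
proves Theorem~\ref{thm:limit}.

\section{Finite sets: twins, frames and gluing}\label{sec:finite}

In this section $c$ is defined on a finite set $E$ with $N\geq m+3$ elements.
We write $J+z$ and $J-z$ for the addition and removal of an element.

\begin{proposition}[gluing]\label{prop:glue}
Suppose that every $(m+3)$-subset of $E$ has a homogeneous order with a
nonconstant pattern.  Then there are a linear order on $E$ and a nonconstant
pattern kernel $\alpha$, with values in the range of $c$, such that
$c(I)=\alpha(I)$ for all but a proportion $C_m/N$ of the tuples $I$.  The
constant $C_m$ depends only on $m$.
\end{proposition}

Sets of size $m+2$ will determine the relevant part of each local order up to
reversal, and sets of size $m+3$ will remove that ambiguity.  All patterns in
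this section are nonconstant.

Identify a homogeneously ordered $(m+1)$-set with $[m+1]$, and let $G$ be the
group of its permutations that preserve $c$.  Define $G_0$ in the same way for
$[m]$.  Both groups depend only on the pattern, and neither is the full
symmetric group.  For a permutation $g$ of $[m+1]$, let $g^{(z)}$ be obtained
by deleting $z$ from the domain and $g(z)$ from the range, and renumbering both
increasingly.  Increasing maps preserve $c$, so
\begin{equation}\label{eq:delete}
 g\in G\quad\Longleftrightarrow\quad g^{(z)}\in G_0\ \text{ for every }z.
\end{equation}
Let $\gamma_{ij}$ be the cycle $i\to i+1\to\cdots\to j\to i$, with
$\gamma_{ii}$ the identity, and let $\Sym[i,j]$ be the symmetric group on
$\{i,\ldots,j\}$.  Arguments of the following kind occur in the study of groups
closed under pattern involvement \citep{AB,Lehtonen}.

\begin{lemma}[interval cycles]\label{lem:cycles}
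If $i<j$, $(i,j)\neq(1,m+1)$ and $\gamma_{ij}\in G$, then
$\Sym[i,j]\subseteq G$.
\end{lemma}

\begin{proof}
Deleting $z=i$ gives $\gamma_{i,j-1}\in G_0$.  If $i>1$, deleting $z<i$ gives
$\gamma_{i-1,j-1}\in G_0$.  These two cycles differ by an adjacent
transposition, so they generate $\Sym[i-1,j-1]$.  If $j\leq m$, deleting $z>j$
gives $\gamma_{ij}\in G_0$, and in the same way $\Sym[i,j]\subseteq G_0$.  At
least one case applies, so $\Sym[i,j-1]\subseteq G_0$.  For $g\in\Sym[i,j]$,
the permutation $g^{(z)}$ lies in $\Sym[i-1,j-1]$, $\Sym[i,j-1]$ or
$\Sym[i,j]$, according as $z<i$, $i\leq z\leq j$ or $z>j$.  Now apply
\eqref{eq:delete}.
\end{proof}

Call the pattern \emph{circular} if $\gamma_{1,m+1}\in G$.  Then no other
nontrivial $\gamma_{ij}$ belongs to $G$, because the full cycle and an adjacent
transposition generate all permutations.  If the pattern is not circular, call
$s\in[m]$ \emph{visible} when the transposition $(s\ \,s+1)$ is not in $G$.  At
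least one $s$ is visible.

The \emph{frame} of a homogeneous order on an $(m+1)$-set is the induced
circular order if the pattern is circular.  Otherwise it is the ordered
partition obtained by cutting after each visible position.  An order is
\emph{compatible} with the frame if it induces that circular order, or lists
those blocks in sequence.  A compatible order differs from the original one by
an element of $G$, and hence
\begin{equation}\label{eq:compatible}
 \text{every order compatible with a frame is homogeneous, with the same
 pattern.}
\end{equation}
Reversing a homogeneous order reverses its frame.  A frame always differs from
its reverse, since it has at least three points on a circle or at least two
blocks.

\begin{lemma}[rigidity of frames]\label{lem:frames}
Two homogeneous orders of an $(m+2)$-set $S$ induce the same frame on every
$(m+1)$-subset, or opposite frames on every $(m+1)$-subset.
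\end{lemma}

\begin{proof}
Call $u,v\in S$ \emph{twins} if replacing $u$ by $v$ in a tuple from $S-v$
never changes $c$.  The graph of twins is defined without reference to an
order, and every homogeneous order is a Hamiltonian path in it.

Identify $S$ with $[m+2]$ using the first order, and let $i<j$.  After
increasing renumbering, the map $S-j\to S-i$ that replaces $i$ by $j$ is
$\gamma_{i,j-1}^{-1}$.  So $i$ and $j$ are twins if and only if
$\gamma_{i,j-1}\in G$.

If the pattern is circular, the twin graph is a cycle.  Otherwise, by
Lemma~\ref{lem:cycles}, $i$ and $j$ are twins exactly when no vertex $s+1$,
with $s$ visible, lies strictly between them.  The graph is then a chain of
cliques whose cut vertices are these $s+1$.  In particular, the graph
determines whether the pattern is circular.

A Hamiltonian path in a cycle induces one of two opposite circular orders,
which settles the first case.  In the second, removal of a cut vertex $s+1$
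leaves the components $[s]$ and $S\setminus[s+1]$.  A Hamiltonian path lists
one component, then $s+1$, then the other.  Reverse the second order if
necessary, so that it places $1$ before $m+2$.  Every cut vertex then has the
same position and the same predecessors in both orders.  The two patterns
therefore have the same visible positions.  For each of them the first $s$
elements of $S$ agree, as do the first $s+1$.  Hence so do the first $s$
elements of every $S-z$.
\end{proof}

\begin{lemma}[orientation]\label{lem:orient}
Under the hypothesis of Proposition~\ref{prop:glue}, frames can be assigned to
the $(m+1)$-subsets of $E$ so that every $(m+2)$-subset has a homogeneous order
inducing all the assigned frames.
\end{lemma}

\begin{proof}
Let $|J|=m+1$ and $z\notin J$.  By Lemma~\ref{lem:frames}, the homogeneous
orders of $J+z$ induce exactly two frames on $J$.  A homogeneous order of
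$J+z+z'$ shows that this pair does not depend on $z$.

Join $J$ and $J'$ by an edge when $|J\cup J'|=m+2$.  The homogeneous orders of
$J\cup J'$ match the two frames at $J$ with the two at $J'$.  The vertices of a
triangle lie in a set of at most $m+3$ elements.  A homogeneous order of that
set shows that the matchings around the triangle compose to the identity.

Fix $J_0$ and one of its two frames.  We choose frames in increasing order of
$d(J)=|J\setminus J_0|$, so that they are matched along every edge.  The
neighbours of $J$ with smaller $d$ are the sets $J-u+b$, where
$u\in J\setminus J_0$ and $b\in J_0\setminus J$.  They form a connected
subgraph, since $u$ and $b$ can be changed one at a time.  By the triangle
property they all prescribe the same frame at $J$, which we choose.

It remains to check an edge between $C+u$ and $C+u'$ with equal values of $d$.
If $u,u'\notin J_0$, take $b\in J_0\setminus C$ and consider $C+b$.  If
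$u,u'\in J_0$, take $y\in C\setminus J_0$ and consider $C-y+u+u'$.  In either
case we obtain a common neighbour with smaller $d$, and the triangle property
applies again.  Finally, the $(m+1)$-subsets of an $(m+2)$-set are mutually
adjacent.  A homogeneous order that induces the assigned frame on one of them
therefore does so on all.
\end{proof}

The last ingredient glues one cut at a time.  Let $1\leq s<r$, and suppose that
every $r$-subset $J$ of a finite set has a distinguished $s$-subset $L(J)$.
An order on a set \emph{induces} $L$ if, for each of its $r$-subsets $J$, the
set $L(J)$ consists of the first $s$ elements of $J$.

\begin{lemma}[one cut]\label{lem:cut}
If $|E|\geq r+1$ and every $(r+1)$-subset of $E$ has an order inducing $L$,
then so has $E$.
\end{lemma}

\begin{proof}
We use induction on $|E|$, for all $s$ and $r$ together, and may assume
$|E|\geq r+2$.  Call $z$ \emph{low} if $z\in L(J)$ whenever $z\in J$.

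\medskip
\noindent\emph{A low element exists.}
Fix $u$, and let $B$ consist of the first $s$ elements in an inducing order of
$E-u$.  An element of $B\cap J$ lies in $L(J)$ whenever $u\notin J$.  Suppose
that $t\in B$ is not low, say $t\in J\setminus L(J)$; then $u\in J$.  Take
$y\notin J$ and an inducing order of $J+y$.  The element $t$ is among the first
$s$ in $J+y-u$, but not in $J$.  It must therefore occupy position $s+1$, with
$u$ before it and $y$ after it.  Thus
\[
 L(J+y-u)=L(J)-u+t.
\]
This set does not contain $y$, so $y\notin B$.  As $y$ was arbitrary,
$B\subseteq J$.  Hence $L(J+y-u)=B$ and $L(J)=B-t+u$.  The same order shows
that $L(J+y-y')=L(J)$ for every $y'\in J\setminus(B+u)$.  Repeating such
exchanges gives
\[
 L(J')=B-t+u\qquad\text{for every $r$-set }J'\supseteq B+u.
\]
So at most one element of $B$ fails to be low, which settles the case
$s\geq2$.  If $s=1$ and $t$ is not low, then $u$ is low.  Indeed, the last
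display covers the sets containing both $u$ and $t$.  If $J$ contains $u$ but
not $t$, then in an inducing order of $J+t$ the element $u$ precedes $t$, and
$t$ precedes all the others.

\medskip
\noindent\emph{Removing it.}
Let $z$ be low.  If $s=1$, place $z$ before an inducing order of $E-z$.  If
$s\geq2$, put $L'(C)=L(C+z)-z$ for $(r-1)$-subsets $C$ of $E-z$.  Let
$J\subseteq E-z$ have $r$ elements.  In an inducing order of $J+z$, the element
$z$ is among the first $s$, as one sees by deleting the last element other than
$z$.  The restriction of this order to $J$ therefore induces $L'$, and
\[
 L(J)=\bigcup_{C\subset J,\ |C|=r-1}L'(C).
\]
By induction, $E-z$ has an order inducing $L'$.  The display shows that it also
induces $L$ on $E-z$.  Placing $z$ first gives the required order of $E$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:glue}]
Assign frames by Lemma~\ref{lem:orient}.  By \eqref{eq:compatible}, each frame
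determines a pattern.  Adjacent sets receive the same pattern, so all the
frames have a common pattern $\alpha$.

\medskip
\noindent\emph{Circular patterns.}
The $(m+1)$-sets containing a given triple are connected by edges, so they all
orient it in the same way.  Any four points lie in an $(m+2)$-set, and one
circular order of that set induces the orientations of their triples.  Fix
$o\in E$, place it first, and put $u<v$ when $(o,u,v)$ is positively oriented.
The four-point property shows that this is a linear order and that it induces
every orientation.  It is compatible with all frames, so $c=\alpha$ throughout
$E$.

\medskip
\noindent\emph{Other patterns.}
For visible $s$, let $L_s(J)$ be the union of the initial blocks, of total size
$s$, in the frame of $J$.  Lemma~\ref{lem:cut}, with $r=m+1$, gives an order
$<_s$ on $E$ that induces $L_s$.  Let $s<s'$ be visible, so that
$L_s(J)\subset L_{s'}(J)$.  For each $u$, at most $m-1$ elements $v$ satisfy
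both $u<_sv$ and $v<_{s'}u$.  Otherwise $u$ and $m$ such elements would form a
set $J$ with $u\in L_s(J)\setminus L_{s'}(J)$.

Hence the orders $<_s$ disagree on at most $m^3N$ pairs in total.  Choose any
one of them.  It is compatible with the frame of every $(m+1)$-set that
contains no disputed pair, and $c=\alpha$ on such a set by
\eqref{eq:compatible}.  The remaining $(m+1)$-sets form a proportion at most
$\binom{m+1}2m^3N/\binom N2$.  Extending a uniformly chosen $m$-tuple by a
uniformly chosen further element gives the same bound for tuples.
\end{proof}

\section{Passage to arbitrary spaces, uniqueness, and sharpness}
\label{sec:passage}

For a pattern kernel $\alpha$ and $w,w'\in(0,1)$, define
\[
 \Delta(w,w')=\sum_{j=1}^m
 \Pr\{\alpha(W^{j\to w})\neq\alpha(W^{j\to w'})\}.
\]
Here $W$ is uniform on $(0,1)^m$, and $W^{j\to w}$ has its $j$th entry replaced
by $w$.

\begin{lemma}[displacement]\label{lem:displace}
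If $\alpha$ is nonconstant, then $\Delta(w,w')>0$ for $w\neq w'$.  For fixed
$w'$, the map $w\mapsto\Delta(w,w')$ is finite-to-one.
\end{lemma}

\begin{proof}
Since $\alpha$ is nonconstant, its value changes under some exchange of two
arguments that are adjacent in rank.  With positive probability, one of the
other arguments lies between $w$ and $w'$ and the rest lie outside, in any
prescribed arrangement.  Moving $w$ to $w'$ then performs that exchange.  On
each side of $w'$, the function $\Delta(\cdot,w')$ is a sum of multinomial
probabilities and hence a polynomial.  It is positive and tends to zero at
$w'$, so neither polynomial is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \eqref{eq:rep} holds, then $\phi$ has an atomless law under every
$P\in\Pl$.  The two rank vectors are independent and uniform, so every $T_k$ is
distribution-free.  Conversely, suppose that $T_n$ is distribution-free.

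\medskip
\noindent\emph{A limiting coupling.}
By Borel embedding, assume $\X=[0,1]$.  By Proposition~\ref{prop:local}, we may
assume that $a$ takes values in a finite set $V$.  Let $\mathcal F$ be a
countable dense subset of $C([0,1]^m)$.  Fix a realisation $(x_i)$ of an iid
sequence from $\lambda$ with three properties:
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item every $n$-set of indices has a homogeneous order with a nonconstant
pattern;
\item the empirical measures converge weakly to $\lambda$;
\item the strong law for $U$-statistics holds for $|f-\1\{a=v\}|$, for all
$f\in\mathcal F$ and $v\in V$.
\end{itemize}

Apply Proposition~\ref{prop:glue} to $[N]$, and let $w_{i,N}$ be the resulting
rank of $i$ divided by $N$.  Along a subsequence, the pattern is a fixed
$\alpha$, and $\mu_N=N^{-1}\sum_i\delta_{(x_i,w_{i,N})}$ converges weakly to a
law $\mu$.  The margins of $\mu$ are $\lambda$ and the uniform law.  Defining
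$\alpha$ arbitrarily at ties, we have
\[
 \int f(x)\1\{\alpha(w)\neq v\}\,d\mu_N^{\otimes m}
 \leq\int|f(x)-\1\{a(x)=v\}|\,d\mu_N^{\otimes m}+O(N^{-1}).
\]
The integrand on the left is continuous $\mu^{\otimes m}$-almost everywhere.
Letting $N\to\infty$ therefore gives
\[
 \mu^{\otimes m}\{a(x)=v,\ \alpha(w)\neq v\}
 \leq2\|f-\1\{a=v\}\|_{L^1(\lambda^{\otimes m})}.
\]
The right side can be made arbitrarily small.  Thus
$a(X_1,\ldots,X_m)=\alpha(W_1,\ldots,W_m)$ almost surely, for independent pairs
$(X_i,W_i)$ with law $\mu$.

Let $W$ and $W'$ be conditionally independent given $X$, with both $(X,W)$ and
$(X,W')$ distributed as $\mu$.  Either pair can be used in any slot of the last
identity, so $\Delta(W,W')=0$ almost surely.  By Lemma~\ref{lem:displace},
$W=W'$ almost surely.  Hence $W=\phi(X)$ for a Borel map $\phi$, which proves
\eqref{eq:rep}.

\medskip
\noindent\emph{Uniqueness.}
Let $\phi$ and $\phi'$ both represent $a$.  Each gives a homogeneous order on
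an infinite iid sample.  By Lemma~\ref{lem:frames} and connectedness, their
frames agree on all $(m+1)$-sets or are opposite on all of them.  Disjoint sets
are independent, so the alternative is not random.  Replacing $\phi'$ by
$1-\phi'$ if necessary, assume that the frames agree.

In the circular case, the probability that $(o,X,x)$ is positively oriented is
$\phi(x)-\phi(o)$ modulo one.  The same holds for $\phi'$, so $\phi'-\phi$ is
constant modulo one.  Otherwise, take a visible $s$.  The probability that $x$
is among the first $s$ of $x,X_1,\ldots,X_m$ is
$\Pr\{\mathrm{Bin}(m,\phi(x))<s\}$.  This is strictly decreasing in $\phi(x)$
and is determined by the frames, so $\phi'=\phi$.

\medskip
\noindent\emph{Sharpness.}
Let $m\equiv2\pmod4$ with $m\geq6$, and let $\lambda$ be uniform on $[-1,1]$.
Write $\kappa(x)$ for the number of negative entries of $x\in[-1,1]^m$, and put
\[
 \epsilon(x)=\prod_{i<j}\sgn(x_j-x_i),\qquad
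 a(x)=e\{\kappa(x)\}\,\epsilon(x),
\]
where $e(0)=-1$ and $e(k)=1$ for $k\neq0$.  Consider three changes of the
natural order: reversing the negative observations, moving them above the
positive ones, and reversing everything.  They multiply $\epsilon$ by
\[
 (-1)^{\binom\kappa2},\qquad (-1)^{\kappa(m-\kappa)}=(-1)^\kappa,\qquad
 (-1)^{\binom m2}=-1,
\]
respectively.  Within a sample of size $m+2$, the count $\kappa$ is confined to
three consecutive integers.  On such a range $1$, $\kappa$ and $\binom\kappa2$
are linearly independent modulo two, so some combination of the three changes
reproduces $e$.  Almost every sample thus has a homogeneous order with pattern
$\epsilon$.  By exchangeability, $T_{m+2}$ is distribution-free.

If \eqref{eq:rep} held, $\alpha$ would be alternating with values $\pm1$, and
so would equal $\pm\epsilon$.  Fix $z_4,\ldots,z_m$, and multiply
$a(z_1,\ldots,z_m)$ over the eight choices $z_i\in\{u_i,v_i\}$, $i=1,2,3$.
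Each pair factor would occur an even number of times, giving the product $1$
almost everywhere.  But when the $u_i$ are negative and all other points are
positive, the product is $e(0)e(1)^3e(2)^3e(3)=-1$.
\end{proof}

\section{Random vectors}\label{sec:vectors}

Let $\phi$ be as in \eqref{eq:rep}, and let $\G$ be the $\sigma$-field
generated by $\phi$ and the null sets.  Say that $\phi$ \emph{separates} if
$\G$ contains every Borel set.  Under a law equivalent to $\lambda$, the
distribution function $F$ of $\phi$ is a homeomorphism of $[0,1]$, and
$F\circ\phi$ also represents $a$.  Theorem~\ref{thm:main}(ii) therefore shows
that $\G$ does not depend on the choice of $\lambda$.  For the same reason,
$\G$ is preserved by every invertible affine map that preserves $a$.

\begin{proof}[Proof of Theorem~\ref{thm:vectors}]
Suppose that $\phi$ does not separate.  Take a Borel set $B\notin\G$ and put
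$f=\1_B-\lambda(B\mid\phi)$.  The density $1+f(x)f(y)$ with respect to
$\lambda\otimes\lambda$ has margins $\lambda$.  It makes $X$ and $Y$ dependent,
but $\phi(X)$ and $\phi(Y)$ independent, so every $T_k$ has its null law.  For
part~(i) it is thus enough to show that $\phi$ does not separate.

\medskip
\noindent\emph{Semialgebraic kernels.}
After a semialgebraic change of coordinates, work on $(0,1)^p$ with $\lambda$
uniform.  For fixed $z$, define
\[
 \delta(x)=\sum_{j=1}^m
 \lambda^{\otimes m}\{u:a(u^{j\to x})\neq a(u^{j\to z})\}.
\]
Choose $z$ so that $\phi(z)\in(0,1)$ and $\delta(x)=\Delta\{\phi(x),\phi(z)\}$
almost everywhere.  By Lemma~\ref{lem:displace}, $\delta(X)$ has an atomless
law, and given $\delta(X)$ the variable $\phi(X)$ takes only finitely many
values.

We use the theorem of \citet{CLR}: the volume of the fibres of a bounded
semialgebraic family is a polynomial in globally subanalytic functions of the
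parameter and their logarithms.  In particular, $\delta$ is analytic outside a
closed null set.  Because its law is atomless, its gradient is nonzero
somewhere.  On some open set, $\delta$ is therefore the first of $p\geq2$
smooth coordinates.  With positive probability, the conditional law of $X$
given $\delta(X)$ then has a nonatomic part.  If $\phi$ separated, $X$ would be
almost surely a function of $\phi(X)$, and that conditional law would have
finite support.

\medskip
\noindent\emph{Rotation-invariant kernels.}
Take $\lambda$ standard Gaussian and put $\psi=\exp(2\pi\mathrm i\phi)$.  For
$g\in SO(p)$, Theorem~\ref{thm:main}(ii) gives a unique isometry
$\rho(g)\in O(2)$ of the circle with $\psi\circ g=\rho(g)\psi$ almost
everywhere.  By uniqueness, $\rho$ is a homomorphism.  If it is trivial, then
$\phi$ is almost everywhere a function of $|x|$ and does not separate.  For
$p\geq3$ it must be trivial, because $SO(p)$ equals its commutator subgroup and
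$O(2)$ is solvable.  This proves~(ii).

For $p=2$, every rotation is a square, so $\rho(g)$ is multiplication by the
unit complex number $\E\{\psi(gX)\overline{\psi(X)}\}$.  Thus $\rho$ is a
continuous character of $SO(2)$.  If it is nontrivial, rotation invariance of
$\lambda$ gives $\E\{\psi(X)^ju(|X|)\}=0$ for all integers $j\neq0$ and bounded
$u$.  Then $\phi(X)$ is independent of $|X|$, and again $\phi$ does not
separate.  This completes~(i).

\medskip
\noindent\emph{Translation-invariant kernels.}
In parts (iii) and (iv), $\G$ is translation invariant.  Mollifications of
bounded $\G$-measurable functions are then $\G$-measurable.  So $\G$ is
generated, up to null sets, by the family $\mathcal C$ of its bounded
continuous functions.  Let $H$ be the closed subgroup of common periods of
$\mathcal C$.  Since $\mathcal C$ is translation invariant, it fails to
distinguish $x$ from $x'$ exactly when $x-x'\in H$.  A countable subfamily
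distinguishes the same pairs.  Hence $\G$ is generated by the quotient map
$\R^p\to\R^p/H$ and the null sets.  Every invertible linear map that preserves
$a$ also preserves $H$.

If $a$ is also rotation invariant, then $H$ is $\{0\}$ or $\R^p$.  The first
would make $\phi$ separate, and the second would make $a$ constant.  This
proves~(iv).  If $a$ is a function of coordinatewise ranks, then $H$ is
preserved by positive diagonal matrices, so it is a coordinate subspace.  As a
function of the remaining coordinates, $a$ is semialgebraic and $\phi$
separates.  By the semialgebraic case, only one coordinate can remain, which
proves~(iii).
\end{proof}

\section{Limit laws}\label{sec:limit}

We recall the standard theory of degenerate $U$-statistics
\citep[Ch.~12]{vdV}.  Let $h$ be bounded and symmetric, and suppose that $nU_n$
converges in law under $P\otimes Q$.  Then $\E h=0$ and the first projection of
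$h$ vanishes.  Let $K$ be the self-adjoint operator on $L^2(P\otimes Q)$ with
kernel $\binom m2\E h(z,z',Z_3,\ldots,Z_m)$.  The limit is
$\sum_k\kappa_k(\xi_k^2-1)$, where the $\kappa_k$ are the nonzero eigenvalues
of $K$ and the $\xi_k$ are independent standard normal variables.  Its
cumulants are $2^{r-1}(r-1)!\tr K^r$ for $r\geq2$, so the limit law determines
the $\kappa_k$ with their multiplicities.

If $Ks=0$, then $s$ is orthogonal to the corresponding eigenfunctions.  In that
case $n^{-1/2}\sum_is(Z_i)$ is asymptotically independent of $nU_n$, and Le
Cam's third lemma \citep[Thm.~6.6]{vdV} shows that $U_n$ is blind to $s$.

A \emph{moment} of a bounded $\R^d$-valued kernel under $P$ will mean the
expectation of a finite product of its components.  Each factor is evaluated at
$m$ distinct members of an iid sequence from $P$.

\begin{lemma}[transfer to the line]\label{lem:transfer}
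For every bounded $\R^d$-valued kernel $a$ there is a pattern kernel $\alpha$
with the following property.  Each moment of $a$ that does not depend on
$P\in\Pl$ equals the corresponding moment of $\alpha$ under the uniform law on
$(0,1)$.
\end{lemma}

\begin{proof}
For each such moment, symmetrise the product over its arguments.  By
Lemma~\ref{lem:complete}, the result equals the moment almost everywhere.
There are countably many moments, so some infinite sequence satisfies all these
identities on all choices of distinct indices.  For $\varepsilon>0$, Ramsey's
theorem gives an infinite subsequence on which $a$ is within $\varepsilon$ of a
pattern kernel $\alpha_\varepsilon$, evaluated in the order of the indices.
For a pattern kernel, the symmetrised product is exactly its moment under the
uniform law.  Any limit point of $\alpha_\varepsilon$ as
$\varepsilon\downarrow0$ will therefore serve.
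\end{proof}

For a bounded real kernel $a$ and $i\neq j$, let $A_{ij}^P$ be the operator on
$L^2(P)$ with kernel $\E\{a(X_1,\ldots,X_m)\mid X_i=x,X_j=x'\}$.  Its adjoint
is $A_{ji}^P$.

\begin{lemma}[bounded multiplicity]\label{lem:mult}
Suppose that $\tr(A_{ji}^PA_{ij}^P)^k$ does not depend on $P\in\Pl$, for each
$k\geq1$.  Then every nonzero singular value of $A_{ij}^P$ has multiplicity at
most $2m-2$.
\end{lemma}

\begin{proof}
These traces are moments of $a$, and they determine the nonzero singular values
with multiplicities.  By Lemma~\ref{lem:transfer}, we may replace $A_{ij}^P$ by
the operator $A$ on $L^2(0,1)$ belonging to a pattern kernel.  On each side of
the diagonal, the kernel of $A$ is a polynomial of degree at most $m-2$.
Extend the polynomial from $\{x<x'\}$ to the whole square.  This writes $A$ as
the sum of an operator of rank at most $m-1$ and a Volterra operator, whose
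bounded kernel is supported on $\{x'<x\}$.  The same applies to $A^*$.  Hence
\[
 \begin{pmatrix}0&A\\A^*&0\end{pmatrix}=V+F,
\]
with $V$ Volterra and $F$ of rank at most $2m-2$.  Since $V$ has no nonzero
eigenvalue, $F$ is injective on each eigenspace of $V+F$ with nonzero
eigenvalue.  The positive eigenvalues of $V+F$ are the nonzero singular values
of $A$.
\end{proof}

\begin{lemma}[mirrors]\label{lem:mirror}
Let $h$ be invariant under reflection of its $x$-arguments in a hyperplane
$M$.  Let $P$ be invariant under the reflection, with $P(M)=0$, and let
$P_0(M)=1$.  Put $P_t=tP+(1-t)P_0$.  If $nU_n$ has the same limit under
$P_t\otimes Q$ for all $t\in(0,1]$, then the operator $K$ at $P\otimes Q$
annihilates every function that is odd under the reflection.
\end{lemma}

\begin{proof}
Odd functions vanish on $M$.  They therefore form the same subspace of
$L^2(P_t\otimes Q)$ for all $t>0$, up to a constant factor in the norm.  This
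subspace is invariant under the operator $K_t$ at $P_t\otimes Q$.  On it, $K_t$
acts by integration with respect to $P\otimes Q$ against $tk_t$, where the
kernel $k_t$ is a polynomial in $t$ with bounded coefficients.  The norm of the
restriction is thus continuous in $t$ and tends to zero as $t\downarrow0$.
That norm is also either zero or one of the countably many fixed numbers
$|\kappa_k|$.  Hence it is zero for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
For part~(i), define $B_{ij}^Q$ from $b$ as $A_{ij}^P$ was defined from $a$.
Symmetrising the product kernel gives
\[
 K=\frac12\sum_{i\neq j}A_{ij}^P\otimes B_{ij}^Q.
\]

Suppose first that $b=a$.  For $r\geq2$, let $\Phi_r(P)$ be the vector of the
traces of all ordered products of $r$ operators $A_{ij}^P$.  Then
$\tr K^r=2^{-r}\langle\Phi_r(P),\Phi_r(Q)\rangle$.  This is the same for all
$P$ and $Q$, including $Q=P$, so $\|\Phi_r(P)-\Phi_r(Q)\|^2=0$.  Thus
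Lemma~\ref{lem:mult} applies to every $A_{ij}^P$.

Suppose instead that both kernels have the symmetries of $a^*$.  Then
$A_{ij}^P$ vanishes unless one index lies in $\{1,4\}$ and the other in
$\{2,3\}$.  The eight remaining operators equal $\pm A_{12}^P$, and the
$B_{ij}^Q$ carry the same signs.  Hence $K=4A_{12}^P\otimes B_{12}^Q$, with
both factors self-adjoint.  If $K=0$ there is nothing to prove.  Otherwise
$\tr(B_{12}^Q)^{2k}>0$, so $\tr(A_{12}^P)^{2k}$ does not depend on $P$, and
Lemma~\ref{lem:mult} applies again.

Now let $P$ be spherically symmetric.  For $p\geq3$, the spaces of spherical
harmonics are inequivalent irreducible representations of $SO(p)$.  Their
dimensions satisfy $d_\ell\geq2\ell+1$, and $d_\ell\geq p$ for $\ell\geq1$.
The compact operator $A_{ji}^PA_{ij}^P$ commutes with rotations and so
preserves $\Hl$.  If it does not vanish there, it has a nonzero eigenvalue of
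multiplicity at least $d_\ell$.  Therefore $A_{ij}^P\Hl=0$ whenever
$d_\ell>2m-2$.  For these $\ell$, $K$ annihilates $\Hl\otimes L^2(Q)$, which
proves~(i).

For part~(ii), let $P$ be uniform on the unit sphere.  Every hyperplane through
the origin carries an atomless law $P_0$, so Lemma~\ref{lem:mirror} applies to
every reflection.  Since $K$ is self-adjoint, its range consists of functions
invariant under $O(p)$, that is, of functions of $y$ alone.  For bounded
$u(y)$, we have $\E h=0$ when $Q$ is replaced by the law proportional to
$(1+\varepsilon u)Q$, for all small $\varepsilon$.  The coefficient of
$\varepsilon^2$ in this identity gives $\langle Ku,u\rangle=0$.  Hence $K=0$,
and the common limit is zero.

Part~(iii) follows from Lemma~\ref{lem:mirror}, applied to the hyperplane on
which the first two coordinates are equal.  This hyperplane carries a law with
atomless coordinates.
\end{proof}

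\begin{remark}[Absolutely continuous margins]
In part~(ii), pivotality over the absolutely continuous laws is enough if $h$
is continuous in its $x$-arguments wherever they are distinct.  In part~(iii),
it is enough if $h$ depends on them only through coordinatewise ranks.  To see
this, add Gaussian noise to $X$ and let its variance tend to zero.  Bounded
convergence applies to $\E h$, to the variance of the first projection, and to
every $\tr K^r$.
\end{remark}

\section{Further consequences and comparison}

\subsection{Normalised statistics}

Dividing by sample variances, as in distance correlation, creates no new
examples.  Suppose that $T_n(x,x)>0$ almost everywhere and that
$T_n(x,y)/\{T_n(x,x)T_n(y,y)\}^{1/2}$ is distribution-free.  The first half of
the proof of Proposition~\ref{prop:local} shows that $A(x)/\|A(x)\|$ is almost
everywhere a relabelling of one fixed array.

In an infinite iid sample, let $\omega(J)$ be the sum of $\|a\|^2$ over the
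orderings of an $m$-set $J$.  Ramsey's theorem gives an $n$-set on which
$\omega$ is always zero or never zero.  The first case is excluded, so $\omega$
never vanishes on the fixed array, and hence never vanishes on the sample.  Its
ratios within $n$-sets lie in a finite set, and any two $m$-sets are linked by
at most $m$ exchanges.  Thus $\omega$ takes finitely many values.  By Ramsey's
theorem again, it is constant on one $n$-set, hence on each, and hence
throughout the sample.  Since disjoint subsamples are independent, $\|A\|$ is
almost everywhere constant.  So $T_n$ itself is distribution-free.

\subsection{Multivariate rank maps of finite order}

Spearman-type statistics correlate the values of a rank map.  Coordinatewise
and spatial rank maps have the form $R_P(x)=\E a(x,X_2,\ldots,X_m)$, where the
$X_i$ have law $P$.

\begin{proposition}[rank maps]\label{prop:rankmap}
Let $a$ be bounded and $\R^d$-valued.  If the law of $R_P(X)$, for $X\sim P$,
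is the same for all $P\in\Pl$, then it is carried by a polynomial curve of
degree at most $m-1$.
\end{proposition}

\begin{proof}
The mixed moments of $R_P(X)$ are moments of $a$, and they determine its law.
By Lemma~\ref{lem:transfer}, this is the law of $\gamma(W)$, where $W$ is
uniform and $\gamma(w)=\E\alpha(w,W_2,\ldots,W_m)$.  The latter is a polynomial
of degree at most $m-1$.
\end{proof}

For $d\geq2$, no rank map of finite order can therefore send every margin to
the uniform law on a ball or a cube, as optimal transport does.

\subsection{Two different kernels}\label{subsec:two}

Theorem~\ref{thm:main} does not extend to averages of
$\langle a(X_I),b(Y_I)\rangle$ with unrelated $a$ and $b$.  The following
example uses the sequential-rank argument of conformal prediction \citep{VGS}.
For real $X$ and $Y=(Y^1,Y^2)$, both absolutely continuous, consider
\[
 \sum_{i<j}\sgn(X_i-X_j)\sgn(Y_i^k-Y_j^k),\qquad
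 k=\begin{cases}1,&\max(X_i,X_j)<0,\\2,&\text{otherwise.}\end{cases}
\]
Under independence, condition on the $X_i$ and label them increasingly.  The
terms with larger index $j$ are determined by the rank of $Y_j$ among
$Y_1,\ldots,Y_j$ in one specified coordinate.  Given the unordered set
$\{Y_1,\ldots,Y_j\}$ and all later observations, this rank is uniform on $[j]$.
These ranks are therefore independent, and the sum has the null law of
Kendall's statistic.  Yet its kernel determines the orders of both coordinates
of $Y$.

\subsection{Outlook}

The example just given suggests a wider classification for unrelated kernels,
in which the order on one space may vary with the position in the other.  We do
not know whether a semialgebraic statistic of this more general kind can be
both distribution-free and consistent for random vectors.  It also remains to
decide whether Theorem~\ref{thm:limit}(ii) holds for merely measurable kernels
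when only absolutely continuous margins are admitted.  By
Theorem~\ref{thm:limit}(i), a counterexample of either type covered there
could, in dimension at least three, detect only finitely many harmonic degrees.

\end{document}
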